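\documentclass[11pt,letterpaper]{amsart}

\usepackage[margin=1.08in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage{booktabs,tabularx}
\usepackage[hidelinks]{hyperref}

\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\M}{\mathcal M}
\newcommand{\one}{\mathbf 1}
\newcommand{\ii}{\mathrm i}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Rea}{Re}

\title[Lorentz indices of $p$-Sidon sets]{Prescribed Lorentz Indices and Failure of Self-Improvement in the $p$-Sidon Inequality}
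\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Littlewood's $4/3$ inequality and its multilinear and fractional extensions remain true when the coefficient space $\ell_p$ is replaced by the smaller Lorentz space $\ell_{p,1}$. We show that this refinement does not follow from the $p$-Sidon property. For every $4/3\le p<2$ there is a $p$-Sidon set of positive integers for which $\ell_p$ cannot be replaced by $\ell_{p,r}$ for any $r<p$. More generally, for each $1<s\le2$ there is a set whose continuous functions all have Fourier coefficients in $\ell_{p,r}$ exactly when $r\ge s$. In particular, the weak-type $p$-Sidon inequality does not imply the strong one. The examples are built from finite sets of monomials whose Lorentz--Sidon constants we determine up to a logarithmic factor. The range $1<p<4/3$ is not settled here.
\end{abstract}
\maketitle

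\section{Introduction}

Littlewood proved in 1930 that the coefficients of a bounded bilinear form on $c_0\times c_0$ are $4/3$-summable \cite{Littlewood}, and Bohnenblust and Hille obtained the exponent $2d/(d+1)$ for $d$-linear forms \cite{BH}. In harmonic analysis these are the model cases of the inequality
\begin{equation}\label{eq:p-sidon}
 \Bigl(\sum_{n\in\Lambda}|\widehat f(n)|^p\Bigr)^{1/p}\le C\|f\|_\infty
\end{equation}
for trigonometric polynomials $f$ with spectrum in a set $\Lambda$. A set satisfying \eqref{eq:p-sidon} is called $p$-Sidon \cite{EdwardsRoss}. Products of $d$ infinite Sidon sets have optimal exponent $2d/(d+1)$ \cite{JohnsonWoodward}, and Blei's fractional Cartesian products realize every exponent between $1$ and $2$ \cite{Blei79,BleiBook}. Bayart \cite{Bayart} gives a more recent account of the subject.

In these examples $\ell_p$ is optimal among the Lebesgue sequence spaces, but not among the Lorentz spaces. Fournier \cite{Fournier} showed that the mixed-norm estimates behind Littlewood's inequality place the coefficients in $\ell_{4/3,1}$. Blei and Fournier \cite{BleiFournier} obtained the corresponding $\ell_{p,1}$ estimates for multilinear forms and fractional products, and Defant and Masty\l o \cite{DefantMastylo} studied the constants.

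For random series the same improvement needs no product structure. Suppose that $\|f\|_\infty$ is replaced by its average over random changes of sign of the coefficients. By the work of Rodr\'iguez-Piazza \cite{RP87,RPthesis} (see also \cite{LLQR}), the resulting inequality is equivalent to an arithmetic condition on $\Lambda$, and its $\ell_{p,\infty}$, $\ell_p$ and $\ell_{p,1}$ versions hold for the same sets. Thus the second Lorentz index plays no role either in the classical examples or in the random theory. This raises the question whether \eqref{eq:p-sidon} always improves itself: does every $p$-Sidon set satisfy the estimate of Blei and Fournier? We know of no earlier answer for any $p\in(1,2)$.

We answer the question in the negative for every $4/3\le p<2$. In this range there are $p$-Sidon sets that admit no Lorentz improvement at all. In fact the optimal second index can be any prescribed number in $(1,2]$.

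A counterexample requires many nearly extremal polynomials, with coefficients of widely different sizes, which cannot be large at the same point. We obtain them from the paths of a layered graph. At each level a discrete Fourier transform splits a vector of polynomials into a small part that leaves the graph and a remainder that continues to the next level. Conservation of energy bounds the outgoing parts in square sum. In the opposite direction, a square-function inequality shows that no choice of coefficients on the same paths can do better. The density of the set is then tuned to the desired Lorentz index.

Section~2 introduces the notation and the two main results. Sections~3--6 contain the mixed-norm estimates, the construction and its two basic inequalities. The theorems are proved in Sections~7 and~8, and Section~9 explains the limits of the method.

\section{Framework and main results}\label{sec:framework}

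Fix $4/3\le p<2$ and put
\begin{equation}\label{eq:alpha}
 \alpha:=\frac p{2-p}\ge2,\qquad\text{so that}\qquad \frac1p=\frac12+\frac1{2\alpha}.
\end{equation}
Constants $c,C>0$ depend only on $p$ and may change from line to line. We write $[k]=\{1,\dots,k\}$ and $\T=\{z\in\mathbb C:|z|=1\}$. Norms of functions on a torus refer to normalized Haar measure.

For an array $a$ tending to zero, let $a_1^*\ge a_2^*\ge\cdots$ be the decreasing rearrangement of its moduli. Set
\[
 \|a\|_{p,r}:=\Bigl(\sum_{j\ge1}j^{r/p-1}(a_j^*)^r\Bigr)^{1/r}\quad(1\le r<\infty),
 \qquad
 \|a\|_{p,\infty}:=\sup_j j^{1/p}a_j^*.
\]
Thus $\ell_{p,p}=\ell_p$. We use two standard facts \cite[Chapter~4]{BennettSharpley}: each $\|\cdot\|_{p,r}$ is equivalent to a norm, and $\|a\|_{p,r'}\le C\|a\|_{p,r}$ for $r\le r'$.

\begin{definition}
Let $\Lambda$ be a set of characters of a compact abelian group. Its \emph{Lorentz--Sidon constant} $S_{p,r}(\Lambda)\in[0,\infty]$ is the least $S$ such that
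\[
 \|\widehat f\|_{p,r}\le S\|f\|_\infty
\]
for every trigonometric polynomial $f$ with spectrum in $\Lambda$. The set is \emph{$(p,r)$-Sidon} if this constant is finite.
\end{definition}

The $(p,p)$-Sidon sets are the $p$-Sidon sets, and the $(p,1)$-Sidon sets are those satisfying the estimate of Blei and Fournier.

\begin{maintheorem}\label{thm:index}
Let $4/3\le p<2$ and $1<s\le2$. There is a set $\Lambda$ of positive integers which is $(p,r)$-Sidon if and only if $r\ge s$. Moreover, there is a continuous function with spectrum in $\Lambda$ whose Fourier coefficients belong to no $\ell_{p,r}$ with $r<s$.
\end{maintheorem}

Taking $s=p$ gives a $p$-Sidon set for which $\ell_p$ is the best space on the Lorentz scale. Taking $s=2$ gives a set that satisfies $\|\widehat f\|_{p,\infty}\le C\|f\|_\infty$ and is not $p$-Sidon.

The theorem rests on a finite construction. A \emph{squarefree monomial} is a product of distinct coordinate functions on a torus.

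\begin{maintheorem}\label{thm:finite}
Let $4/3\le p<2$. For every sufficiently large integer $b$ and every $0<\theta\le1$ there is a finite set $A$ of squarefree monomials such that, for all $1\le r\le2$,
\begin{equation}\label{eq:finite}
 c\,\theta^{\frac1{2\alpha}}\,b^{\frac1r-\frac12}
 \le S_{p,r}(A)\le
 C\Bigl(1+(\theta\log b)^{\frac1{2\alpha}}\,b^{\frac1r-\frac12}\Bigr).
\end{equation}
A single polynomial witnesses the lower bound for all $r$.
\end{maintheorem}

Here $b$ is the number of levels of the graph and $\theta$ measures the density of $A$. The threshold for $b$ depends only on $p$.

\section{Preliminaries and mixed-norm estimates}

If $f$ is affine in the variable indexed by $x$, then $\partial_xf$ denotes the coefficient of that variable. We use the multiple Khinchine inequality for Steinhaus variables (see \cite{BleiBook}): every $d$-linear form $T$, restricted to a product of tori, satisfies
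\begin{equation}\label{eq:khinchine}
 \|T\|_2\le2^{d/2}\|T\|_1 .
\end{equation}
When $x$ runs through the variables of one argument of $T$, we have $\sum_x|\partial_xT|\le\|T\|_\infty$ pointwise. Integration and \eqref{eq:khinchine} give Littlewood's mixed-norm inequality
\begin{equation}\label{eq:littlewood}
 \sum_x\|\partial_xT\|_2\le2^{(d-1)/2}\|T\|_\infty .
\end{equation}

Let $F$ be a finite set equipped with finitely many maps $\pi_t$, which we call \emph{slots}. For an array $a$ on $F$, put
\begin{equation}\label{eq:mixed}
 h_t(x):=\Bigl(\sum_{\chi\in F:\ \pi_t(\chi)=x}|a_\chi|^2\Bigr)^{1/2},
 \qquad
 \M(a):=\sum_t\sum_xh_t(x).
\end{equation}
We say that $F'\subseteq F$ has \emph{width at most $u$} if $|\pi_t(F')|\le u$ for every $t$.

The next two lemmas are standard in substance. The first is the rearrangement argument underlying \cite{Fournier,BleiFournier}, and the second is an instance of real interpolation between $\ell_1$ and $\ell_2$.

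\begin{lemma}\label{lem:shells}
For every array $a$ on $F$ there are sets $\varnothing=F_{-1}\subseteq F_0\subseteq F_1\subseteq\cdots$ such that $F_i$ has width at most $2^i$, $F_i=F$ whenever $F$ has width at most $2^i$, and
\[
 \sum_{i\ge0}2^{i/2}\|a\one_{F_i\setminus F_{i-1}}\|_2\le4\M(a).
\]
\end{lemma}

\begin{proof}
Order each $\pi_t(F)$ by decreasing value of $h_t$, and write $h_t^*(1)\ge h_t^*(2)\ge\cdots$ for these values, extended by zeros. Let $F_i$ consist of the elements whose image in every slot is among the first $2^i$ points. Then $\|a\one_{F_0}\|_2\le\M(a)$. For $i\ge1$, an element of $F_i\setminus F_{i-1}$ has rank in $(2^{i-1},2^i]$ in some slot. Hence
\[
 \|a\one_{F_i\setminus F_{i-1}}\|_2\le\sum_t2^{(i-1)/2}h_t^*(2^{i-1}).
\]
Since $\sum_{l\ge0}2^lh_t^*(2^l)\le2\sum_xh_t(x)$, the sum in the statement is at most $(1+2\sqrt2)\M(a)$.
\end{proof}

\begin{lemma}\label{lem:lorentz}
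Let $\kappa>0$, and let $a=\sum_{i\ge0}a^{(i)}$ be a finite sum of arrays with $|\supp a^{(i)}|\le\kappa2^{i\alpha}$. Then, for $1\le r\le2$,
\[
 \|a\|_{p,r}\le C\kappa^{\frac1{2\alpha}}
 \Bigl(\sum_i\bigl(2^{i/2}\|a^{(i)}\|_2\bigr)^r\Bigr)^{1/r}.
\]
\end{lemma}

\begin{proof}
Set $a^{(i)}=0$ for $i<0$. For $i\in\Z$ put $K_i=2\kappa2^{i\alpha}$ and $T_i=\sum_{l>i}\|a^{(l)}\|_2$. The array $\sum_{l\le i}a^{(l)}$ is supported on at most $K_i$ points. If $j>2K_i$, at least $j/2$ of the $j$ largest entries of $a$ lie off that support, and therefore $a_j^*\le(2/j)^{1/2}T_i$. By \eqref{eq:alpha},
\[
 \sum_{2K_i<j\le2K_{i+1}}j^{r/p-1}(a_j^*)^r
 \le C\,T_i^r\sum_{1\le j\le2K_{i+1}}j^{\frac r{2\alpha}-1}
 \le C\kappa^{\frac r{2\alpha}}\bigl(2^{i/2}T_i\bigr)^r .
\]
These ranges of $j$ partition the positive integers. Finally,
\[
 2^{i/2}T_i=\sum_{l>i}2^{(i-l)/2}\,2^{l/2}\|a^{(l)}\|_2,
\]
so Young's convolution inequality on $\Z$ completes the proof.
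\end{proof}

Combining the two lemmas with $r=1$ gives the following form of the estimate of Blei and Fournier.

\begin{corollary}\label{cor:BF}
Suppose that, for every $u\ge1$, each subset of $F$ of width at most $u$ has at most $\kappa u^\alpha$ elements. Then $\|a\|_{p,1}\le C\kappa^{1/(2\alpha)}\M(a)$ for every array $a$ on $F$.
\end{corollary}

\section{A layered graph and its paths}\label{sec:graph}

For the rest of the construction fix
\[
 L:=\lceil8\alpha\rceil,\qquad b\ge\max\{256,2L\},\qquad0<\theta\le1 .
\]
Let $n$ be a multiple of $b^b$, sufficiently large in terms of $p$, $b$ and $\theta$. For $1\le k\le b$ define
\begin{equation}\label{eq:sizes}
 n_k:=n\Bigl(\frac{4(b-1)}b\Bigr)^{k-1},\qquad m_k:=bn_k .
\end{equation}
Then $3n_k\le n_{k+1}\le4n_k$ and $m_{k+1}=4(b-1)n_k$.

Take disjoint sets $W_k$ of $n_k$ \emph{vertices}, and let $V_k:=W_k\times\Z_b$, where $\Z_b=\Z/b\Z$. For each $k<b$ we shall choose a four-to-one map
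\[
 \phi_k:V_{k+1}\longrightarrow W_k\times(\Z_b\setminus\{0\}).
\]
The first coordinate of $\phi_k(j)$ is the \emph{parent} of $j$, denoted by $\bar\jmath$. Let $\Gamma_k$ be the bipartite multigraph on $W_{k+1}\cup W_k$ with edge set $V_{k+1}$, in which $j=(v,\mu)$ joins $v$ to $\bar\jmath$. Its degrees are $b$ on $W_{k+1}$ and $4(b-1)$ on $W_k$.

A \emph{path ending at $v\in W_k$} is a sequence $\gamma=(j_1,\dots,j_k)$ with $j_i=(v_i,\mu_i)\in V_i$, where $v_k=v$ and $v_i$ is the parent of $j_{i+1}$ for $i<k$. There are exactly $b^k$ such paths. We call $v$ \emph{regular} if their initial elements $j_1$ are all distinct.

\begin{lemma}\label{lem:graph}
The maps $\phi_k$ can be chosen so that:
\begin{enumerate}[label=\textup{(\roman*)}]
\item at least half of the vertices of each $W_k$ are regular;
\item any $u\ge1$ vertices of $\Gamma_k$ span at most $\max\{b^{1/4},\,8b\sqrt{u/n_k}\}\,u$ edges.
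\end{enumerate}
\end{lemma}

\begin{proof}
Choose the $\phi_k$ independently and uniformly. Equivalently, $\phi_k$ is a random bijection from $V_{k+1}$ onto four copies of its target.

For (i), explore the ancestors of a vertex $v$, exposing one parent at a time. At most $b^b$ parents are exposed. For large $n$, each of them equals a vertex already seen with conditional probability at most $2b^b/n$. If this never happens, the ancestors form a tree and $v$ is regular. Thus $v$ is irregular with probability at most $2b^{2b}/n$. By Markov's inequality, (i) holds with probability tending to one as $n\to\infty$.

For (ii), put $x=u/n_k$ and $d=\max\{b^{1/4},8b\sqrt x\}\ge4$. Any $u$ vertices span at most $bu$ edges, so we may assume $x\le1/64$. There are at most $(5e/x)^u$ sets $U$ of $u$ vertices. At most $bu$ edges have their endpoint in $W_{k+1}$ inside $U$, and any $h$ prescribed edges all have their parents in $U$ with probability at most $x^h$. With $h=\lceil du\rceil$, the probability that $U$ spans at least $h$ edges is therefore at most
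\[
 \binom{bu}hx^h\le\Bigl(\frac{ebx}d\Bigr)^h\le\Bigl(\frac{\sqrt x}2\Bigr)^h\le\Bigl(\frac{x^2}{16}\Bigr)^u .
\]
Since $5e<16$, the probability that (ii) fails for $\Gamma_k$ is at most
$\sum_{1\le u\le n_k/64}(u/n_k)^u$. This tends to zero by dominated convergence.
\end{proof}

Fix such maps. The next lemma shows that few paths remain inside small sets during their last $L$ steps. Its proof bounds an operator norm by orienting edges, a standard device (see, for example, \cite{Hayes}).

\begin{lemma}\label{lem:paths}
Let $L<k\le b$ and $\delta\ge b^{-3}$. For $k-L<i\le k$, let $S_i\subseteq V_i$ satisfy $|S_i|\le\delta m_k$. Then at most $C\delta^\alpha n_kb^k$ paths $(j_1,\dots,j_k)$ have $j_i\in S_i$ for all these $i$.
\end{lemma}

\begin{proof}
There are $n_kb^k$ paths in total, so we may assume $\delta\le1$. Fix $i$ and regard $S_i$ as a set of edges of $\Gamma_{i-1}$. By \eqref{eq:sizes}, $|S_i|\le4^L\delta bn_{i-1}$.

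We claim that any $u$ vertices span at most $du$ edges of $S_i$, where $d=Cb\delta^{1/4}$. If $u\ge\sqrt\delta\,n_{i-1}$, this follows from the bound on $|S_i|$. Otherwise it follows from Lemma~\ref{lem:graph}(ii), because $b^{1/4}\le b\delta^{1/4}$.

Consequently every nonempty induced subgraph of $S_i$ has a vertex of degree at most $2d$. Deleting such vertices one at a time, we assign each edge to an endpoint so that no vertex receives more than $2d$ edges. Let $Q_i$ be the $W_i\times W_{i-1}$ matrix that counts the edges of $S_i$ between two vertices. The assignment writes $Q_i$ as a sum of two nonnegative matrices. One has row sums at most $2d$ and column sums at most $4b$; the other has row sums at most $b$ and column sums at most $2d$. Schur's test gives
\[
 \|Q_i\|_{\ell_2\to\ell_2}\le2\sqrt{8db}\le Cb\delta^{1/8}.
\]
The last $L$ elements of a path determine a vertex of $W_{k-L}$, at which $b^{k-L}$ paths end. Hence the number to be estimated equals
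\[
 b^{k-L}\langle\one,Q_kQ_{k-1}\cdots Q_{k-L+1}\one\rangle
 \le b^{k-L}\sqrt{n_kn_{k-L}}\,\bigl(Cb\delta^{1/8}\bigr)^L
 \le C\delta^\alpha n_kb^k,
\]
where we used $L\ge8\alpha$.
\end{proof}

\section{Labels and the set of monomials}\label{sec:set}

For $L<k\le b$, let $R_k\subseteq W_k$ be the set of regular vertices, and put
\begin{equation}\label{eq:Dk}
 D_k:=\Bigl\lfloor\frac{\theta m_k^\alpha}{n_kb^k}\Bigr\rfloor,
 \qquad G_k:=R_k\times[D_k].
\end{equation}
Since $\alpha\ge2$, we have $D_k\to\infty$ as $n\to\infty$. For $e\in G_k$, write $v(e)$ for its first coordinate.

Take pairwise disjoint sets $Y_{k,t}$, $t\in[L]$, each with $n_k$ elements. We shall give every $e\in G_k$ a sign $\varepsilon_e$ and a \emph{label}
\[
 \lambda(e)=(\lambda_1(e),\dots,\lambda_L(e))\in Y_{k,1}\times\cdots\times Y_{k,L}.
\]
For variables $y$ indexed by the sets $Y_{k,t}$, write $y^{\lambda(e)}=y_{\lambda_1(e)}\cdots y_{\lambda_L(e)}$. The labels are random, as in the construction of sets of fractional dimension by Blei and K\"orner \cite{BleiKorner}. Part (iii) below is an estimate of Kahane--Salem--Zygmund type \cite{Kahane}.

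\begin{lemma}\label{lem:labels}
The labels and signs can be chosen so that, for $L<k\le b$:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\lambda$ is injective on $G_k$;
\item if $1\le u\le m_k/b^3$ and each $Y_t'\subseteq Y_{k,t}$ has at most $u$ elements, then $Y_1'\times\cdots\times Y_L'$ contains at most $3(u+u^\alpha b^{-k})$ labels;
\item for every $x\in\mathbb C^{W_k}$ and all unimodular $y$,
\[
 \Bigl|\sum_{e\in G_k}\varepsilon_e\,x_{v(e)}\,y^{\lambda(e)}\Bigr|
 \le C\sqrt{D_kn_k}\,\|x\|_2 .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Choose the labels independently and uniformly. We have $|G_k|\le(bn_k)^\alpha b^{-k}$ and $L>2\alpha$. The expected number of pairs with equal labels is at most $|G_k|^2n_k^{-L}$, which tends to zero as $n\to\infty$. This gives (i).

For (ii), we may assume that $u$ is an integer and that $|Y_t'|=u$. Put $\beta=u/n_k\le b^{-2}$ and $h=\lceil3(u+u^\alpha b^{-k})\rceil$. The number of labels in a given box is binomial with mean
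\[
 |G_k|\beta^L\le b^\alpha\beta^{L-\alpha}u^\alpha b^{-k}
 \le\beta^{L-3\alpha/2}\,\frac h3\le\beta^{L/2}\,\frac h3 .
\]
It is therefore at least $h$ with probability at most $(e\beta^{L/2}/3)^h\le\beta^{3Lu/2}$. There are at most $(e/\beta)^{Lu}$ boxes. Thus (ii) fails with probability at most
\[
 \sum_{1\le u\le n_k/b^2}\bigl(e\sqrt{u/n_k}\bigr)^{Lu},
\]
which tends to zero by dominated convergence.

Fix labels satisfying (i) and (ii), and choose the signs independently. The sum in (iii) is an $(L+1)$-linear form on $\ell_2^{n_k}\times(\ell_\infty^{n_k})^L$. At a fixed point of the product of the unit balls, the squared moduli of its terms add up to at most $D_k$. By Hoeffding's inequality, its modulus there exceeds $t\sqrt{D_k}$ with probability at most $4e^{-t^2/4}$. Each unit ball has a net of mesh $1/(2L+2)$ with at most $C^{n_k}$ points, and the norm of the form is at most twice its maximum on the product of the nets. A union bound with $t=C\sqrt{n_k}$ proves (iii).
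\end{proof}

Introduce a further variable $z_j$ for each $j\in V_1\cup\cdots\cup V_b$. For $e\in G_k$ and a path $\gamma=(j_1,\dots,j_k)$ ending at $v(e)$, form the monomial
\begin{equation}\label{eq:monomial}
 \chi_{\gamma,e}:=z_{j_1}z_{j_2}\cdots z_{j_k}\,y^{\lambda(e)}.
\end{equation}
Let $A_k$ be the set of these monomials, and let $A:=\bigcup_{L<k\le b}A_k$.

We use two systems of slots. The \emph{outer slots} of $A$ are the $L+1$ maps $j_1,\lambda_1,\dots,\lambda_L$. The \emph{inner slots} of $A_k$ are the $L$ maps $j_k,j_{k-1},\dots,j_{k-L+1}$. The corresponding mixed norms \eqref{eq:mixed} are denoted by $\M_{\rm out}(a)$ and $\M_k(a)$; the latter involves only the restriction of $a$ to $A_k$.

The label determines $k$ and $e$, by Lemma~\ref{lem:labels}(i). Since $v(e)$ is regular, $j_1$ then determines $\gamma$. Hence
\begin{equation}\label{eq:injective}
 \chi_{\gamma,e}\longmapsto(j_1,\lambda(e))\quad\text{is injective on }A.
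\end{equation}
Moreover, $|A_k|=|R_k|D_kb^k$, so Lemma~\ref{lem:graph}(i) and \eqref{eq:Dk} give
\begin{equation}\label{eq:cardinality}
 \tfrac14\theta m_k^\alpha\le|A_k|\le\theta m_k^\alpha .
\end{equation}

\section{Square-function and energy estimates}

\subsection{Arbitrary coefficients}

The outer slots are controlled for all levels together. The inner slots are controlled in square sum over the levels.

\begin{proposition}\label{prop:square}
Every polynomial $f=\sum_{\chi\in A}a_\chi\chi$ satisfies
\[
 \M_{\rm out}(a)\le C\|f\|_\infty,
 \qquad
 \Bigl(\sum_{L<k\le b}\M_k(a)^2\Bigr)^{1/2}\le C\|f\|_\infty .
\]
\end{proposition}

\begin{proof}
\emph{Step 1: The outer slots.}
Set $z_j=1$ for all $j\notin V_1$. Then $f$ becomes an $(L+1)$-linear form in the variables indexed by $V_1$ and by the sets $\bigcup_kY_{k,t}$, $t\in[L]$. By \eqref{eq:injective}, no two monomials merge. The first estimate follows from \eqref{eq:littlewood}.

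\medskip\noindent
\emph{Step 2: Two properties of the levels.}
Let $f_k$ be the part of $f$ with spectrum in $A_k$. Multiplying the variables of $Y_{k,1}$ by a common phase rotates $f_k$ and leaves the other parts unchanged. Therefore, at every point of the torus,
\begin{equation}\label{eq:pointwise}
 \sum_k|f_k|\le\|f\|_\infty .
\end{equation}

Next let $j\notin V_1$, and freeze all the variables $z$ outside $V_1$ at unimodular values. By \eqref{eq:injective}, $\partial_jf_k$ becomes an $(L+1)$-linear form whose coefficients have the same moduli as before. Applying \eqref{eq:khinchine} and integrating over the frozen variables gives
\begin{equation}\label{eq:L1L2}
 \|\partial_jf_k\|_2\le2^{(L+1)/2}\|\partial_jf_k\|_1 .
\end{equation}

\medskip\noindent
\emph{Step 3: A simultaneous perturbation.}
Fix $0\le l<L$, and let $\eta_1,\dots,\eta_b\ge0$ satisfy $\sum_i\eta_i^2\le1/2$. Let $(\xi,y)$ be a uniformly distributed point of the torus, and let $\tau_1,\dots,\tau_b$ be independent random signs, independent of $(\xi,y)$. For $L<k\le b$ and $j\in V_{k-l}$, let $\sigma_j\in\{\pm1\}$ be the sign of
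$\Rea\bigl(\xi_j\,\partial_jf_k(\xi,y)\bigr)$, chosen as $1$ when this number vanishes. For all other $j$ put $\sigma_j=1$. Define
\[
 z_j:=\xi_j\Bigl(\sqrt{1-\eta_i^2}+\ii\,\eta_i\tau_i\sigma_j\Bigr)
 \qquad(j\in V_i).
\]
These numbers are unimodular. The polynomial $f_k$ is linear in each of the groups of variables $V_1,\dots,V_k$, and the $\sigma_j$ do not depend on $\tau$. Averaging over $\tau$ therefore gives
\[
 \E_\tau\bigl[\tau_{k-l}f_k(z,y)\bigr]
 =\ii\,\eta_{k-l}\prod_{\substack{i\le k\\ i\ne k-l}}\sqrt{1-\eta_i^2}\;
 \sum_{j\in V_{k-l}}\sigma_j\,\xi_j\,\partial_jf_k(\xi,y).
\]
The product is at least $2^{-1/2}$. By the choice of $\sigma_j$,
\[
 \E_\tau|f_k(z,y)|\ge\frac{\eta_{k-l}}{\sqrt2}
 \sum_{j\in V_{k-l}}\bigl|\Rea\bigl(\xi_j\,\partial_jf_k(\xi,y)\bigr)\bigr| .
\]
Since $\partial_jf_k$ does not involve $\xi_j$, the $j$th summand has mean $\frac2\pi\|\partial_jf_k\|_1$. Also $k-l\ge2$, so \eqref{eq:L1L2} applies. Summing over $k$ and using \eqref{eq:pointwise}, we obtain
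\[
 \sum_{L<k\le b}\eta_{k-l}\sum_{j\in V_{k-l}}\|\partial_jf_k\|_2\le C\|f\|_\infty .
\]
Taking the supremum over $\eta$ bounds the $\ell_2$ norm of the inner sums. Finally,
\[
 \M_k(a)=\sum_{l=0}^{L-1}\sum_{j\in V_{k-l}}\|\partial_jf_k\|_2,
\]
and the triangle inequality in $l$ proves the second estimate.
\end{proof}

\subsection{A polynomial with small supremum norm}

The following recursion conserves energy in the same way as the Rudin--Shapiro construction \cite{Rudin}. Here the zero frequency is removed at each step.

\begin{proposition}\label{prop:energy}
There is a polynomial $P$ with spectrum $A$ such that $\|P\|_\infty\le Cb$ and every coefficient of $P$ on $A_k$ has modulus
\[
 \rho_k:=\bigl(n_k^2D_kb^k\bigr)^{-1/2}.
\]
\end{proposition}

\begin{proof}
Let $\omega=e^{2\pi\ii/b}$. Put $w_j=z_j$ for $j\in V_1$, and define recursively
\begin{align*}
 \widehat w_{v,\nu}&:=\frac1{\sqrt b}\sum_{\mu\in\Z_b}\omega^{\mu\nu}w_{(v,\mu)}
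 &&(v\in W_k,\ \nu\in\Z_b),\\
 w_j&:=z_j\,\widehat w_{\phi_k(j)}
 &&(j\in V_{k+1}).
\end{align*}
By induction, $\widehat w_{v,\nu}$ is a linear combination of the monomials $z_{j_1}\cdots z_{j_k}$ of the paths ending at $v\in W_k$, with all coefficients of modulus $b^{-k/2}$.

At a fixed point of the torus, put
\[
 E_k:=\frac1{m_k}\sum_{j\in V_k}|w_j|^2,
 \qquad
 X_k:=\frac1{n_k}\sum_{v\in W_k}|\widehat w_{v,0}|^2 .
\]
The map $\phi_k$ is four-to-one onto the pairs $(v,\nu)$ with $\nu\ne0$. Parseval's identity on $\Z_b$ thus gives
\[
 E_k=\frac1bX_k+\Bigl(1-\frac1b\Bigr)E_{k+1}\quad(k<b),
 \qquad E_b\ge\frac1bX_b .
\]
Since $E_1=1$ and $(1-1/b)^{b-1}\ge1/e$, it follows that
\begin{equation}\label{eq:energy}
 \sum_{k=1}^bX_k\le eb .
\end{equation}

Define
\[
 P:=\sum_{L<k\le b}\frac1{n_k\sqrt{D_k}}
 \sum_{e\in G_k}\varepsilon_e\,\widehat w_{v(e),0}\,y^{\lambda(e)} .
\]
Its coefficients have the required moduli. By Lemma~\ref{lem:labels}(iii), the $k$th summand has modulus at most $C\sqrt{X_k}$. The Cauchy--Schwarz inequality and \eqref{eq:energy} give $|P|\le Cb$.
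\end{proof}

\section{Proof of Theorem B}

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
Let $A$ be the set constructed in Section~\ref{sec:set}, and let $1\le r\le2$.

\medskip\noindent
\emph{Step 1: The lower bound.}
Let $P$ be the polynomial of Proposition~\ref{prop:energy}, and write $N_k=|A_k|$. By \eqref{eq:Dk}, $\rho_k\ge(n_k\theta m_k^\alpha)^{-1/2}$. Together with \eqref{eq:alpha} and \eqref{eq:cardinality}, this gives
\[
 N_k^{1/p}\rho_k\ge c\,(\theta m_k^\alpha)^{\frac1{2\alpha}}n_k^{-1/2}
 =c\,\theta^{\frac1{2\alpha}}b^{1/2}.
\]
Since $m_{k+1}^\alpha\ge9m_k^\alpha$, the intervals $(N_k/2,N_k]$ are pairwise disjoint. The $j$th largest coefficient of $P$ has modulus at least $\rho_k$ whenever $j\le N_k$. There are $b-L\ge b/2$ levels, and so
\[
 \|\widehat P\|_{p,r}
 \ge c\Bigl(\sum_{L<k\le b}\bigl(N_k^{1/p}\rho_k\bigr)^r\Bigr)^{1/r}
 \ge c\,\theta^{\frac1{2\alpha}}\,b^{\frac12+\frac1r}.
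\]
Dividing by $\|P\|_\infty\le Cb$ proves the lower bound in \eqref{eq:finite}.

\medskip\noindent
\emph{Step 2: Decomposition of an arbitrary array.}
Let $f=\sum_{\chi\in A}a_\chi\chi$ with $\|f\|_\infty\le1$. Apply Lemma~\ref{lem:shells} to each $A_k$ with its inner slots, and call the resulting sets $F_{k,i}$. Thus
\begin{equation}\label{eq:beta}
 \beta_{k,i}:=2^{i/2}\|a\one_{F_{k,i}\setminus F_{k,i-1}}\|_2
 \quad\text{satisfies}\quad
 \sum_i\beta_{k,i}\le4\M_k(a),
\end{equation}
and $F_{k,i}=A_k$ as soon as $2^i\ge m_k$.

Let $i_k$ be the least integer with $2^{i_k}\ge m_k/b^3$; it is positive because $n$ is large. Each path occurs in at most $D_k$ monomials of $A_k$. Lemma~\ref{lem:paths}, with $\delta=2^i/m_k$, therefore gives
\begin{equation}\label{eq:shell-size}
 |F_{k,i}|\le C\Bigl(\frac{2^i}{m_k}\Bigr)^\alpha n_kb^kD_k\le C\theta\,2^{i\alpha}
 \qquad(i\ge i_k).
\end{equation}
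Put $B_k:=F_{k,i_k}$ and $B:=\bigcup_kB_k$. In particular,
\begin{equation}\label{eq:core-size}
 |B_k|\le C(m_k/b^3)^\alpha .
\end{equation}

\medskip\noindent
\emph{Step 3: The coefficients on $B$.}
We verify the hypothesis of Corollary~\ref{cor:BF} for $B$ with the outer slots. Let $B'\subseteq B$ have width at most $u$, and put
\[
 u_k:=\max_{t\in[L]}|\lambda_t(B'\cap B_k)| .
\]
The sets $Y_{k,t}$ are disjoint, so $\sum_ku_k\le Lu$.

If $u_k>m_k/b^3$, then $|B'\cap B_k|\le Cu_k^\alpha$ by \eqref{eq:core-size}. Otherwise, by Lemma~\ref{lem:labels}(ii), at most $3(u_k+u_k^\alpha b^{-k})$ labels occur in $B'\cap B_k$. By \eqref{eq:injective}, each label occurs in at most $\min\{u,b^k\}$ monomials of $B'$. Hence in both cases
\[
 |B'\cap B_k|\le C(uu_k+u_k^\alpha).
\]
Summing over $k$ and using $\alpha\ge2$, we find
\begin{equation}\label{eq:core-count}
 |B'|\le C(u^2+u^\alpha)\le Cu^\alpha .
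\end{equation}
Corollary~\ref{cor:BF} and Proposition~\ref{prop:square} now give
\begin{equation}\label{eq:core}
 \|a\one_B\|_{p,r}\le C\|a\one_B\|_{p,1}\le C\M_{\rm out}(a)\le C .
\end{equation}

\medskip\noindent
\emph{Step 4: The remaining coefficients.}
For $i\ge0$, let $I_i$ be the set of levels $k$ with $i>i_k$ and $2^{i-1}<m_k$, and put
\[
 a^{(i)}:=\sum_{k\in I_i}a\one_{F_{k,i}\setminus F_{k,i-1}} .
\]
Then $a\one_{A\setminus B}=\sum_ia^{(i)}$. If $k\in I_i$, then $2^{i-1}<m_k<b^32^i$. Since $m_{k+1}\ge3m_k$, we have $|I_i|\le C\log b$. By \eqref{eq:shell-size},
\[
 |\supp a^{(i)}|\le C\theta(\log b)\,2^{i\alpha}.
\]
The sets $A_k$ are disjoint and $1\le r\le2$, so \eqref{eq:beta} gives
\[
 \sum_i\bigl(2^{i/2}\|a^{(i)}\|_2\bigr)^r
 =\sum_i\Bigl(\sum_{k\in I_i}\beta_{k,i}^2\Bigr)^{r/2}
 \le\sum_k\sum_i\beta_{k,i}^r
 \le\sum_k\bigl(4\M_k(a)\bigr)^r .
\]
By H\"older's inequality and Proposition~\ref{prop:square},
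\[
 \Bigl(\sum_k\M_k(a)^r\Bigr)^{1/r}\le Cb^{\frac1r-\frac12}.
\]
Lemma~\ref{lem:lorentz} therefore yields
\[
 \|a\one_{A\setminus B}\|_{p,r}\le C(\theta\log b)^{\frac1{2\alpha}}\,b^{\frac1r-\frac12}.
\]
Together with \eqref{eq:core}, this proves the upper bound in \eqref{eq:finite}.
\end{proof}

\section{Proof of Theorem A}

\begin{proof}[Proof of Theorem~\ref{thm:index}]
\emph{Step 1: Choice of the density.}
For each sufficiently large integer $\nu$, apply Theorem~\ref{thm:finite} with
\[
 b=2^\nu,\qquad\theta=\frac{b^{\,\alpha-2\alpha/s}}{\log b}.
\]
We have $\theta\le1$ because $s\le2$. The resulting set $A^\nu$ satisfies $S_{p,s}(A^\nu)\le C$. It carries a polynomial $P_\nu$ with $\|P_\nu\|_\infty=1$ and
\begin{equation}\label{eq:witness}
 \|\widehat P_\nu\|_{p,r}\ge c\,\nu^{-\frac1{2\alpha}}\,2^{\nu(1/r-1/s)}
 \qquad(1\le r\le2).
\end{equation}

Realize the sets $A^\nu$ in disjoint sets of variables, and let $\mathcal A$ be their union. Let $f=\sum_\nu f^\nu$ be a polynomial with spectrum in $\mathcal A$, where $f^\nu$ has spectrum in $A^\nu$. As in \eqref{eq:pointwise}, each $f^\nu$ can be rotated independently of the others. Hence $\|f\|_\infty=\sum_\nu\|f^\nu\|_\infty$. Since $\ell_{p,s}$ is normable,
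\begin{equation}\label{eq:union}
 \|\widehat f\|_{p,s}\le C\sum_\nu\|\widehat{f^\nu}\|_{p,s}\le C\|f\|_\infty .
\end{equation}

\medskip\noindent
\emph{Step 2: Transfer to the integers.}
Enumerate all the variables as $\zeta_1,\zeta_2,\dots$. Put $q_1=1$ and $q_{i+1}=2^{i+4}q_i$, and let $\widetilde f(t)$ be obtained from $f$ by the substitution $\zeta_i=e^{\ii q_it}$. Since $q_{i+1}>q_1+\cdots+q_i$, distinct squarefree monomials become distinct characters of the circle. Let $\Lambda$ be the set of positive integers that corresponds to $\mathcal A$. We claim that
\begin{equation}\label{eq:transfer}
 \|\widetilde f\|_\infty\le\|f\|_\infty\le2\|\widetilde f\|_\infty .
\end{equation}

The first inequality is immediate. For the second, suppose that $f$ depends on $\zeta_1,\dots,\zeta_J$, and fix $\zeta\in\T^J$. Choose real numbers $t_1,\dots,t_J$ successively so that
\[
 e^{\ii q_it_i}=\zeta_i,\qquad|t_{i+1}-t_i|\le\pi/q_{i+1}.
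\]
Then $t=t_J$ satisfies $|t-t_i|\le2\pi/q_{i+1}$ for every $i$, whence
\[
 \sum_{i\le J}|e^{\ii q_it}-\zeta_i|\le2\pi\sum_{i\ge1}2^{-i-4}<\frac12 .
\]
As $f$ is affine in each variable, $\|\partial_if\|_\infty\le\|f\|_\infty$. Changing one variable at a time gives $|f(\zeta)-\widetilde f(t)|\le\frac12\|f\|_\infty$, and \eqref{eq:transfer} follows.

\medskip\noindent
\emph{Step 3: The exact index.}
By \eqref{eq:union} and \eqref{eq:transfer}, the set $\Lambda$ is $(p,s)$-Sidon. It is therefore $(p,r)$-Sidon for every $r\ge s$. For $1\le r<s$, \eqref{eq:witness} shows that $S_{p,r}(\Lambda)=\infty$.

Finally, $g:=\sum_\nu\nu^{-2}\widetilde P_\nu$ is continuous and has spectrum in $\Lambda$. Its summands have disjoint spectra. For $1\le r<s$ and every $\nu$, \eqref{eq:witness} gives
\[
 \|\widehat g\|_{p,r}\ge\nu^{-2}\|\widehat P_\nu\|_{p,r}
 \ge c\,\nu^{-3}\,2^{\nu(1/r-1/s)} .
\]
The right-hand side is unbounded, so $\widehat g\notin\ell_{p,r}$.
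\end{proof}

\section{The range of the exponents}

The hypothesis $p\ge4/3$ is used essentially in \eqref{eq:core-count}, and it cannot be removed by adjusting the parameters. At a regular vertex of level $k$, the set $A$ contains all products of $b^k$ path monomials with $D_k$ label monomials. Choose $t=\min\{b^k,D_k\}$ monomials of each kind, and use the Fourier matrix of order $t$ as the array of coefficients. The resulting polynomial has $t^2$ unimodular coefficients and supremum norm at most $t^{3/2}$. Thus
\[
 S_{q,\infty}(A)\ge t^{2/q-3/2},
\]
which is unbounded in $t$ when $q<4/3$. Whether every $p$-Sidon set with $1<p<4/3$ is $(p,1)$-Sidon is left open.

The hypothesis $s\le2$ comes from Proposition~\ref{prop:square}. By \eqref{eq:finite} with $r=2$, our sets satisfy $S_{p,2}(A)\le C(1+(\theta\log b)^{1/(2\alpha)})$, so the powers of $b$ that separate the indices disappear at $r=2$. We do not know whether every $(p,\infty)$-Sidon set is $(p,2)$-Sidon.

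\section*{Index of notation}

\begingroup\small
\renewcommand{\arraystretch}{1.2}
\noindent\begin{tabularx}{\textwidth}{@{}lXl@{}}
\toprule
Symbol & Meaning & Defined in\\
\midrule
$\alpha$ & The exponent $p/(2-p)$ & \eqref{eq:alpha}\\
$\|a\|_{p,r}$, $S_{p,r}$ & Lorentz norm and Lorentz--Sidon constant & Section~\ref{sec:framework}\\
$\M(a)$ & Sum of the mixed norms over a system of slots & \eqref{eq:mixed}\\
$L$, $b$, $\theta$ & Label length, number of levels, and density & Section~\ref{sec:graph}\\
$n_k$, $m_k$ & Cardinalities of $W_k$ and $V_k$ & \eqref{eq:sizes}\\
$\phi_k$, $\Gamma_k$ & Parent map and graph between consecutive levels & Section~\ref{sec:graph}\\
$D_k$, $G_k$ & Labels per regular vertex, and their index set & \eqref{eq:Dk}\\
$A_k$, $A$ & Monomials of level $k$, and their union & \eqref{eq:monomial}\\
$\M_{\rm out}$, $\M_k$ & Mixed norms for the outer and inner slots & Section~\ref{sec:set}\\
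\bottomrule
\end{tabularx}\par
\endgroup

\end{document}
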